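\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\Di}{{\mathcal D}^{1,2}(\R^N)}
\newcommand{\ball}{{\mathcal B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gen}{gen}
\newenvironment{pf}{\noindent{\bf Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Repulsive multi-polar Schr\"odinger equations]{Infinitely many positive solutions to critical Schr\"odinger equations with repulsive multi-polar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
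\maketitle

\section{Introduction}

\noindent
Inverse square potentials and the critical Sobolev power both scale like the Laplacian. For this reason the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u-\displaystyle\sum_{\ell=1}^k\frac{\lambda_\ell}{|x-a_\ell|^2}\,u=u^{2^*-1},\qquad u\in\Di,\\[12pt]
u>0\quad\text{in }\R^N\setminus\{a_1,\dots,a_k\},
\end{cases}
\end{equation}
where $2^*=\frac{2N}{N-2}$, can lose compactness at regular points, at each pole and at infinity. The basic question is for which masses $\lambda_\ell$ and positions $a_\ell$ it has a solution.

For one pole, Terracini \cite{T} classified the solutions with positive mass and found nonradial solutions for large negative mass. Musso and Wei \cite{MW} obtained infinitely many for every negative mass when $N\ge5$. The case of several poles was studied by Felli and Terracini, in \cite{FT1} for general positions and in \cite{FT2} for poles on concentric regular polygons in a plane. They minimize the Rayleigh quotient, and their existence theorems require masses of both signs. The fractional analogue \cite{MMO} also deals with minimizers.

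When all the poles are repulsive, that is, when all masses are negative, minimization fails. The infimum of the quotient is the Sobolev constant $S$ and is not attained, and by \cite[Theorem 1.2]{FT2} imposing the symmetry of the polygons does not help. This leaves open whether the equation can be solved at all. We know of no earlier existence result with two or more poles, all repulsive.

We answer this question for poles in a plane and $N\ge5$, with no condition on the size of the masses or on the shape of the configuration. Set
$$
\mathcal E(u)=\frac12\int_{\R^N}\bigg(|\n u|^2-\sum_{\ell=1}^k\frac{\lambda_\ell\,u^2}{|x-a_\ell|^2}\bigg)dx-\frac1{2^*}\int_{\R^N}u_+^{2^*}dx.
$$

\begin{Theorem}\label{t:main}
Let $N\ge5$ and $k\ge2$. Let $a_1,\dots,a_k$ be distinct points of a two-dimensional affine plane $\Pi\subset\R^N$, and let $\lambda_1,\dots,\lambda_k<0$. Then problem \eqref{eq:main} has infinitely many solutions. More precisely, there are solutions $u_r$ and integers $n_r\to\infty$ such that
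\begin{equation}\label{eq:levels}
0<\mathcal E(u_r)-\frac{n_r}N\,S^{N/2}\le C\,n_r^{-\frac N{N-4}},
\end{equation}
and the distance in $\Di$ from $u_r$ to a sum of $n_r$ Aubin--Talenti functions centered on $\Pi$ tends to zero.

The solutions are invariant under the rotations that fix $\Pi$ pointwise. They can be chosen invariant also under any given finite group $\Gamma$ of rotations of $\Pi$ that preserves the potential.
\end{Theorem}

\noindent
In particular every configuration of two or three repulsive poles is covered. For the equation of \cite{FT2} we obtain the following.

\begin{Corollary}
Let $N\ge5$. Consider finitely many concentric regular polygons in a plane, each with $k\ge2$ vertices. Put a negative mass on the vertices, constant on each polygon, and a mass $\lambda_0\le0$ at the center. Then the corresponding problem \eqref{eq:main} has infinitely many ${\mathbb Z}_k\times{\mathbb{SO}}(N-2)$-invariant solutions, although the Rayleigh quotient has no minimizer in that class.
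\end{Corollary}

The use of the number of bubbles as a large parameter goes back to Wei and Yan \cite{WY}. It was applied to critical Schr\"odinger equations with rotation invariant potentials in \cite{CWY,MW,PWY}. Recently rotation invariance has been removed in problems on compact spaces. Chen and Ma \cite{CM} treated Yamabe-type equations with smooth potentials, building on the method of Bahri and Coron \cite{BC}. Yang and Zhang \cite{YZ} treated the critical Neumann problem in bounded domains for $N\ge7$. Three of our ingredients appear in those papers and are not claimed as new: the energy bound for many bubbles on a curve, the use of unequal dilation rates for nested bubbles, and an intersection argument with clusters of $2^r$ points. Such dyadic constructions also occur in Gromov's waist theorem \cite{G}.

These tools alone do not produce a solution of \eqref{eq:main}. The limiting problems at each pole and at infinity have multi-bubble solutions of their own \cite{MW}, with energies in the same ranges \eqref{eq:levels}. A Palais--Smale sequence at such a level may therefore converge weakly to zero. Our main point is to exclude this without comparing levels. We show in Proposition \ref{p:ends} that, when all the bubbles are close to being lost, pushing them further decreases the energy. These configurations then belong to the exit set of a descending flow, and the min-max argument can be carried out away from them.

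At a pole, the decrease comes from the repulsion of the other poles. At infinity the Pohozaev term given by dilations has no sign, and we correct the dilation by a holomorphic vector field that cancels the anisotropic part of the quadrupole. To use this we need a reduction whose error at each bubble is small compared with the forces on that bubble, uniformly in their number. We obtain it for all $N\ge5$ by working in hyperbolic space.

The sign at infinity depends on the poles being coplanar. Non-coplanar configurations, masses of mixed sign and the dimensions $N=3,4$ are not treated here.

The paper is organized as follows. Section \ref{sec:hyp} moves the problem to hyperbolic space, and section \ref{sec:int} collects interaction estimates. Section \ref{sec:red} reduces the problem to finite dimension. Sections \ref{sec:scale} and \ref{sec:ends} construct two directions of descent for the reduced energy. Theorem \ref{t:main} is proved in section \ref{sec:proof}.

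\medskip\noindent
{\bf Notation.}
\begin{itemize}
\item[-] $q=\frac{N-2}2\ge\frac32$, $p=2^*-1=1+\frac2q$, and $m_\ell=-\lambda_\ell>0$.
\item[-] $\Hy=\{x=(z,t):z\in\C,\ t>0\}$ has the metric $t^{-2}(|dz|^2+dt^2)$, and $O=(0,1)$. We write $d$ for its distance and $\ball_R(P)$ for its balls.
\item[-] Unless otherwise stated, integrals, gradients and function norms refer to $\Hy$. The symbols $|x|$ and $x\cdot x'$ are Euclidean.
\item[-] $c,C$ are positive constants depending only on the data of Theorem \ref{t:main}. Any further dependence is indicated.
\end{itemize}

\section{The problem in hyperbolic space}\label{sec:hyp}

\noindent
Write $\R^N=\C\times\R^{N-2}$ with $\Pi=\C\times\{0\}$, and choose the origin so that
\begin{equation}\label{eq:bary}
\textstyle\sum_\ell m_\ell a_\ell=0.
\end{equation}
Then $\Gamma$ fixes the origin. Since $\Pi$ has zero capacity, the well-known substitution $u(z,y)=|y|^{-q}v(z,|y|)$ (see e.g. \cite{MS}) identifies the ${\mathbb{SO}}(N-2)$-invariant part of $\Di$ with $H^1(\Hy)$. It gives $\mathcal E(u)=|{\mathbb S}^{N-3}|\,J(v)$, where
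$$
J(v)=\int\mathbf e(v),\qquad \mathbf e(v)=\frac12|\n v|^2+\frac12\big(q(q-2)+h\big)v^2-\frac{v_+^{p+1}}{p+1},
$$
and
$$
h(z,t)=\sum_{\ell=1}^k\frac{m_\ell\,t^2}{|z-a_\ell|^2+t^2}.
$$
Put $L=-\Delta_\Hy+q(q-2)\ge(q-1)^2$, $G_0=L^{-1}$ and $G=(L+h)^{-1}$. The kernel of $G_0$ is $e^{-(q-1)d}/(4\pi\sinh d)$, which is square integrable in each variable. The kernel of $G$ is positive and smaller. By symmetric criticality and the strong maximum principle, every nonzero solution $v\in H^1(\Hy)$ of $(L+h)v=v_+^p$ gives a solution of \eqref{eq:main}.

Besides $h$ we use the weight
$$
\chi(x)=\big(\cosh d(O,x)\big)^{-2}=\frac{4t^2}{(1+|x|^2)^2}\le Ch(x).
$$
Both weights are bounded, and $|\n\log h|,|\n\log\chi|\le2$. Both are superharmonic: $-\Delta_\Hy\chi=6\chi^2$, and $g=t^2/(|z-a|^2+t^2)$ satisfies $-\Delta_\Hy g=4g^2$.

For $P,Q\in\Hy$ set
$$
\e(P,Q)=\big(\cosh d(P,Q)\big)^{-q},\qquad U_P=\big(q(q+1)\big)^{q/2}\e(P,\cdot).
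$$
Then $LU_P=U_P^p$, and $U_{(z,t)}$ corresponds to the Aubin--Talenti function with center $(z,0)$ and scale $t$. Its energy for $h=0$ is $J_0=S^{N/2}/(N|{\mathbb S}^{N-3}|)$. The triangle inequality gives
\begin{equation}\label{eq:tri}
U_PU_Q\le C\e(P,Q).
\end{equation}

Let $U_P'[e]$ be the derivative of $U_P$ with respect to $P$ in the direction $e\in T_P\Hy$, so that $|U_P'[e]|\le q|e|U_P$. By the nondegeneracy of the Aubin--Talenti functions \cite{BE}, these derivatives form the kernel of $L-pU_P^{p-1}$ in $H^1(\Hy)$. Fix a smooth $\psi\ge0$ supported in $[0,1)$ and equal to $1$ near $0$, and put
$$
Y_P[e]=\psi(d(P,\cdot))\,U_P'[e].
$$
We write $\int\phi\,Y_P$ for the vector representing $e\mapsto\int\phi\,Y_P[e]$. By symmetry $\int U_PY_P=0$, and $\int U_P'[e]\,Y_P$ is a fixed positive multiple of $e$.

\section{Interaction estimates}\label{sec:int}

\noindent
Fix $\theta$ with $\frac{2q-2}{3q-2}<\theta<\frac23$. Since $q\ge\frac32$, we have $(2-\theta)q>2$.

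\begin{Lemma}\label{l:int}
Let $s>1$, $a>2/q$, $R\ge0$ and $\varphi\in\{h,\chi\}$. With constants depending also on $s$ and $a$,
\begin{gather}
\int_{\Hy\setminus\ball_R(P)}U_P^sU_Q\le Ce^{-(s-1)qR}\e(P,Q),\qquad G_0U_P^s\le CU_P,\label{eq:i1}\\
\int_{\Hy\setminus\ball_R(P)}\varphi\,U_P^a\le Ce^{-(aq-2)R}\varphi(P),\label{eq:i2}\\
\int\varphi\,U_PU_Q\le C\e(P,Q)^{\theta/2}\sqrt{\varphi(P)\varphi(Q)}.\label{eq:i3}
\end{gather}
Moreover there are $\alpha,\beta>0$ such that
\begin{equation}\label{eq:i4}
\frac12\int hU_P^2=\alpha h(P)+o(h(P)),\qquad \int U_P^pU_Q=\beta\e(P,Q)+o(\e(P,Q)),
\end{equation}
as $h(P)\to0$ and $\e(P,Q)\to0$ respectively. Both expansions can be differentiated once in $P$, with remainders of the same size.
\end{Lemma}

\begin{pf}
The regular radial solution of $Lf=0$ is $\frac{\sinh((q-1)r)}{(q-1)\sinh r}\le Ce^{(q-2)r}$. Hence the mean of a positive supersolution $f$ over $\partial\ball_r(P)$ is at most $Ce^{(q-2)r}f(P)$. This sphere has area $4\pi\sinh^2r$. Taking $f=U_Q$ gives the first bound in \eqref{eq:i1}. Taking $f=G_0(\cdot,Q)$ gives the second at points $Q$ with $d(P,Q)\ge1$; at the other points use the Cauchy--Schwarz inequality. The spherical means of $\varphi$ are at most $\varphi(P)$, which gives \eqref{eq:i2}. Estimate \eqref{eq:i3} follows from \eqref{eq:tri}, the Cauchy--Schwarz inequality and \eqref{eq:i2} with $a=2-\theta$.

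To prove \eqref{eq:i4}, move $P$ to $O$ by a suitable isometry. The functions $h/h(P)$ and $\e(\cdot,Q)/\e(P,Q)$ then converge in $C^1_{\rm loc}$ to $t^2$ and $t^q$. The tails of the integrals, and of their derivatives in $P$, are controlled by \eqref{eq:i1} and \eqref{eq:i2}. For the limit functions the formulas are exact, since invariance under translations and dilations shows that $\int t^2U_{(z',t')}^2$ and $\int t^qU_{(z',t')}^p$ are constant multiples of $t'^2$ and $t'^q$.
\end{pf}

For a configuration $P=(P_1,\dots,P_n)$, with $P_j=(z_j,t_j)$, write $U_j=U_{P_j}$, $Y_j=Y_{P_j}$, $h_j=h(P_j)$, $\chi_j=\chi(P_j)$ and $\e_{ij}=\e(P_i,P_j)$. Define
$$
A=\alpha\sum_jh_j,\qquad B=\frac\beta2\sum_{i\ne j}\e_{ij},\qquad \Theta=\sum_j\chi_j .
$$
Thus $\Theta\to0$, for fixed $n$, means that every $P_j$ leaves all compact subsets of $\Hy$. We work in the sets
$$
\mathcal N_{n,\eta}=\{P\in\Hy^n:\ A+B<4\eta\},\qquad 1\le n\le\eta^{-(q-1)/q}.
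$$
\emph{From now on $\eta$ is small, and $o(1)$ denotes a quantity that tends to zero as $\eta\to0$, uniformly in these $n$, in $P\in\mathcal N_{n,\eta}$ and in the indices.}

Choose $b\in(\frac{2q-2}{2q-1},1)$ so close to $1$ that $s=1+(1-b)(p-1)$ is less than $\min\{p,2\}$. Put
$$
W=\sum_iU_i,\qquad W_j=W-U_j,\qquad \pi_j=U_j^s\Big/\sum_iU_i^s.
$$

\begin{Lemma}\label{l:sum}
Uniformly on $\Hy$,
\begin{equation}\label{eq:s1}
\min\{U_j,W_j\}=o(1),\qquad \pi_jW^p\le CU_j^s,\qquad hU_j^\theta=o(1).
\end{equation}
For $\varphi\in\{h,\chi\}$, $\varphi_j=\varphi(P_j)$ and any numbers $\omega_j\ge0$,
\begin{gather}
\int\varphi\,h\,U_j^2=o(1)\varphi_j,\label{eq:s2}\\
\sum_{i\ne j}\omega_j\int\varphi\,U_iU_j\le o(1)\Big(\sum_j\omega_j^2\varphi_j\Big)^{1/2}\Big(\sum_j\varphi_j\Big)^{1/2}.\label{eq:s3}
\end{gather}
\end{Lemma}

\begin{pf}
By H\"older's inequality and the choice of $\theta$ and $b$,
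$$
\sum_{i\ne j}\e_{ij}^\theta\le Cn^{2(1-\theta)}\eta^\theta=o(1),\qquad \max_j\sum_{i:\,i\ne j}\e_{ij}^{b/2}\le Cn^{1-b/2}\eta^{b/2}=o(1).
$$
The first bound, \eqref{eq:i3} and the Cauchy--Schwarz inequality give \eqref{eq:s3}. At a point whose nearest center is $P_j$ we have $U_i^2\le U_iU_j\le C\e_{ij}$, so the second bound gives $\sum_{i:\,i\ne j}U_i^b=o(1)$ there. This proves the first claim in \eqref{eq:s1}. It also proves the second, because $W^p\le(\sum U_i^b)^{p-1}\sum U_i^s$. The third follows from $h\le\min\{C,h_je^{2d(P_j,\cdot)}\}$, and together with \eqref{eq:i2} it gives \eqref{eq:s2}.
\end{pf}

\section{The finite-dimensional reduction}\label{sec:red}

\noindent
Fix $s'\in(1,s)$. For $Q\in\Hy$ let $\mathcal C_Q$ be the space of continuous functions $g$ with finite norm $\sup|g|/U_Q^{s'}$.

\begin{Lemma}\label{l:lin}
{\rm(i)} The operator
$$
T_Q(g,\gamma)=\Big(g-pU_Q^{p-1}G_0g-Y_Q[\gamma],\ \int(G_0g)Y_Q\Big)
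$$
is invertible on $\mathcal C_Q\times T_Q\Hy$, and the norm of its inverse does not depend on $Q$.

{\rm(ii)} If $h(Q)$ is small, $\phi\in H^1(\Hy)$ and $(L+h-pU_Q^{p-1})\phi=f+Y_Q[\gamma]$, then
$\|\phi\|_{H^1}+|\gamma|\le C\big(\|f\|_2+|\int\phi\,Y_Q|\big)$.
\end{Lemma}

\begin{pf}
Suppose that $\phi\in H^1$ satisfies $(L-pU_Q^{p-1})\phi=Y_Q[\gamma]$ and $\int\phi\,Y_Q=0$. Testing with $U_Q'[\gamma]$ gives $\gamma=0$, and nondegeneracy then gives $\phi=0$. So $T_Q$ is injective. It is a compact perturbation of the identity, by \eqref{eq:i1}, interior estimates and $p>s'$. As $\Hy$ is homogeneous, (i) follows.

If (ii) fails, move $Q$ to $O$ and take a sequence of counterexamples with $\|\phi\|_{H^1}+|\gamma|=1$. The potentials are nonnegative and tend to zero locally uniformly. By the first paragraph $\phi\rightharpoonup0$ and $\gamma\to0$. Hence $\int U_O^{p-1}\phi^2\to0$, and testing with $\phi$ gives $\|\phi\|_{H^1}\to0$, a contradiction.
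\end{pf}

As in gluing constructions, we solve one equation for each bubble. We look for functions $v_j=U_j+\phi_j$ and vectors $\gamma_j\in T_{P_j}\Hy$ such that $v=\sum_iv_i$ satisfies
\begin{equation}\label{eq:sys}
(L+h)v_j=\pi_jv_+^p+Y_j[\gamma_j],\qquad\int vY_j=0,\qquad j=1,\dots,n.
\end{equation}
Adding these equations gives
\begin{equation}\label{eq:proj}
(L+h)v-v_+^p=\textstyle\sum_jY_j[\gamma_j].
\end{equation}

\begin{Proposition}\label{p:red}
There is $r_0>0$ such that, for small $\eta$ and $P\in\mathcal N_{n,\eta}$, system \eqref{eq:sys} has exactly one solution of the form $v_j=G(U_j^p+g_j)$ with $|g_j|\le r_0U_j^{s'}$. It depends on $P$ in a $C^1$ way, and
\begin{equation}\label{eq:pt}
|g_j|\le o(1)U_j^{s'},\quad |v_j|+|\n v_j|\le CU_j,\quad \sup_\Hy\big(|\phi_j|+|\n\phi_j|\big)+|\gamma_j|=o(1).
\end{equation}
\end{Proposition}

\begin{pf}
Let $\|g\|=\max_j\|g_j\|_{\mathcal C_{P_j}}\le1$. Then $|v_j|\le CU_j$ by \eqref{eq:i1}, and
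\begin{equation}\label{eq:phi}
\phi_j=Gg_j-G(hU_j).
\end{equation}
The system reads $T_{P_j}(g_j,\gamma_j)=\Phi_j(g)$, where
$$
\Phi_j(g)=\Big(\pi_jv_+^p-U_j^p-pU_j^{p-1}G_0g_j,\ \int(G_0g_j-v)Y_j\Big).
$$
By \eqref{eq:s1}, the first component and its derivative in any direction of norm one are bounded by $CU_j^s$. Outside $\ball_R(P_j)$ they therefore contribute at most $Ce^{-(s-s')qR}$ to the norm.

On $\ball_R(P_j)$, with $R$ fixed, we have $W_j=o(1)$ and $\pi_j=1+o(1)$. Also $G_0-G=G_0hG$, and $G_0(hU_j)\le C\|hU_j\|_2=o(1)$ by \eqref{eq:s2}. So on this ball the affine map $g\mapsto v$ differs by $o(1)$ from $g\mapsto U_j+G_0g_j$.

It follows that $\Phi_j(0)=o(1)$. It also follows that $D\Phi_j$ is as small as we wish on $\{\|g\|\le r_0\}$, if we choose first $R$ large and then $r_0$ and $\eta$ small. The contraction principle and Lemma \ref{l:lin}(i) give a unique solution, with $\|g\|+|\gamma_j|=o(1)$. The remaining bounds follow from \eqref{eq:phi} and interior estimates for $L\phi_j=g_j-hv_j$.

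For fixed $n$, and locally in $P$, the norms of $\mathcal C_{P_j}$ are equivalent to that of $\mathcal C_O$, and the system is $C^1$ in $(P,g,\gamma)$. The implicit function theorem gives the $C^1$ dependence.
\end{pf}

Define the reduced energy $F(P)=J(v)-nJ_0$. By uniqueness it does not depend on $\eta$, and it is invariant under $\Gamma$ and under permutations of the points. Write $\partial_j$ for the differential in $P_j$.

For every Killing field $\xi$ of $\Hy$ we have the exact formula
\begin{equation}\label{eq:kill}
\partial_jF[\xi(P_j)]=-\int Y_j[\gamma_j]\,\xi v .
\end{equation}
Indeed, move $P_j$ by the flow $\Xi_\tau$ of $\xi$, keep the other points fixed, and let $v_\tau$ be the corresponding solution. By \eqref{eq:proj} the derivative of $F$ is $\sum_i\int Y_i[\gamma_i]\dot v$. The constraints say that $\int v_\tau Y_i=0$ for $i\ne j$, and that $\int(v_\tau\circ\Xi_\tau)Y_j=0$. Differentiating them gives \eqref{eq:kill}.

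The errors at the $j$-th bubble will be measured by
$$
\sigma_j=h_j+\sum_{i:\,i\ne j}\e_{ij},\qquad \rho_j=\int hU_jW_j .
$$

\begin{Proposition}\label{p:exp}
We have $\|\phi_j\|_{H^1}^2=o(\sigma_j)$ and $c|\gamma_j|\le|\partial_jF|\le C|\gamma_j|$. Moreover
\begin{gather}
F=A-B+o(A+B),\label{eq:F}\\
|\partial_j(F-A+B)|\le o(\sigma_j)+C\rho_j.\label{eq:dF}
\end{gather}
\end{Proposition}

\begin{pf}
We denote by $\mathcal R_j$ any quantity bounded by $o(\sigma_j)+C\rho_j$. The equation for $\phi_j$ is
\begin{equation}\label{eq:eqphi}
(L+h-pU_j^{p-1})\phi_j=E_j-hU_j+N_j+Y_j[\gamma_j],
\end{equation}
where $E_j=\pi_jv_+^p-(v_j)_+^p$ and $N_j=(v_j)_+^p-U_j^p-pU_j^{p-1}\phi_j$. Since $|\phi_j|\le CU_j$, we have $|N_j|\le CU_j^{p-2}\phi_j^2\le o(1)|\phi_j|$.

\medskip\noindent{\bf Step 1: the size of $\boldsymbol{\phi_j}$.}
Where $W_j\le U_j$, use $1-\pi_j\le(W_j/U_j)^s$ and the mean value theorem. Elsewhere use \eqref{eq:s1}. This gives
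\begin{equation}\label{eq:E}
|E_j|\le CU_j^{s-1}\min\{U_j,W_j\}.
\end{equation}
Hence $E_j^2\le CU_j^sW_j\min\{U_j,W_j\}^{s-1}$, and $\|E_j\|_2^2=o(\sigma_j)$ by \eqref{eq:s1} and \eqref{eq:i1}. Also $\|hU_j\|_2^2=o(\sigma_j)$ by \eqref{eq:s2}, and $\int\phi_jY_j=-\int(v-v_j)Y_j=O(\sigma_j)$. Lemma \ref{l:lin}(ii) gives $\|\phi_j\|_{H^1}^2=o(\sigma_j)$.

\medskip\noindent{\bf Step 2: the interaction term.}
We claim that for every function $f$ with $|f|\le CU_j$,
\begin{equation}\label{eq:Ef}
\int E_jf=\int pU_j^{p-1}fW_j+\mathcal R_j.
\end{equation}
On a fixed ball $\ball_R(P_j)$ we have $W_j=O(\sigma_j)$ and $1-\pi_j=o(\sigma_j)$, so that $E_j=pU_j^{p-1}(v-v_j)+o(\sigma_j)$. Outside this ball, the integrals of $|E_jf|$ and $U_j^{p-1}|(v-v_j)f|$ are at most $Ce^{-(s-1)qR}\sigma_j$. Thus $\int E_jf=\int pU_j^{p-1}f(v-v_j)+o(\sigma_j)$. By \eqref{eq:phi}, the symmetry of $G$ and the bound $GU_j^p\le U_j$,
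\begin{equation}\label{eq:cross}
\sum_{i:\,i\ne j}\int U_j^p|\phi_i|\le o(\sigma_j)+\int hW_j\,GU_j^p\le o(\sigma_j)+\rho_j.
\end{equation}
This proves \eqref{eq:Ef}.

\medskip\noindent{\bf Step 3: the gradient.}
Test \eqref{eq:eqphi} with $f=U_j'[e]$, where $|e|=1$. The terms $\int h\phi_jf$ and $\int N_jf$ are $o(\sigma_j)$ by Step 1. Therefore
$$
\int Y_j[\gamma_j]f=\int hU_jf-\int E_jf+o(\sigma_j)=\partial_j(A-B)[e]+\mathcal R_j,
$$
by \eqref{eq:Ef} and \eqref{eq:i4}. The first equality and \eqref{eq:E} also give $|\gamma_j|\le C\sigma_j$. In \eqref{eq:kill} take the field $\xi$ of translations along the geodesic through $P_j$ in the direction $e$. On $\ball_1(P_j)$ we have $\xi v=-f+o(1)$, so
$$
\partial_jF[e]=\int Y_j[\gamma_j]f+o(|\gamma_j|).
$$
This proves \eqref{eq:dF} and the comparison between $|\partial_jF|$ and $|\gamma_j|$.

\medskip\noindent{\bf Step 4: the energy.}
Let $\|v\|_h^2=\int v(L+h)v$ and $I_j=\int U_j^pW_j$. Testing \eqref{eq:proj} with $v$ gives $J(v)=\frac1N\|v\|_h^2$. By \eqref{eq:pt} and \eqref{eq:cross},
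$$
\|v\|_h^2=\sum_j\Big(\|v_j\|_h^2+\int(U_j^p+g_j)(v-v_j)\Big)=\sum_j\big(\|v_j\|_h^2+I_j+\mathcal R_j\big).
$$
Testing \eqref{eq:sys} with $v_j$, and using Step 1 and \eqref{eq:Ef} with $f=U_j$, gives
$\|v_j\|_h^2=\int(v_j)_+^{p+1}+pI_j+\mathcal R_j$. Hence $J(v_j)=\frac1N\|v_j\|_h^2+\frac p{p+1}I_j+\mathcal R_j$. Since $\frac1N-\frac p{p+1}=-\frac12$, we obtain
$$
J(v)=\sum_j\big(J(v_j)-\tfrac12I_j+\mathcal R_j\big).
$$
Taylor's formula and Step 1 give $J(v_j)=J_0+\frac12\int hU_j^2+o(\sigma_j)$. Finally $\sum_j\rho_j=o(A)$ by \eqref{eq:s3}, and \eqref{eq:F} follows from \eqref{eq:i4}.
\end{pf}

\section{Variation of the scales}\label{sec:scale}

\noindent
If the scales of well separated bubbles are all enlarged, $B$ grows faster than $A$. A bubble nested inside a larger one must be enlarged at a higher rate, as in \cite{YZ}. Since the centers lie in a plane, nested bubbles contribute very little to $A$.

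\begin{Proposition}\label{p:scale}
For small $\eta$, at each $P\in\mathcal N_{n,\eta}$ there is a tangent vector $Z=\sum_j\omega_jt_j\partial_{t_j}$, with $1\le\omega_j\le3^{n-1}$, such that
$$
dA(Z)>A,\qquad dF(Z)\le\tfrac94A-\tfrac52B.
$$
\end{Proposition}

\begin{pf}
Put $D_{ij}=|z_i-z_j|^2+t_i^2+t_j^2$. For $i\ne j$,
\begin{equation}\label{eq:cosh}
\frac{D_{ij}}{2t_it_j}=\cosh d(P_i,P_j)\ge c\eta^{-1/q}.
\end{equation}
Write $j\prec i$ if $j\ne i$, $t_j\le t_i$ and $|z_j-z_i|\le4t_i$. In this case $t_j\le C\eta^{1/q}t_i$, so the relation has no cycles. Let $\gen(j)$ be the largest $g\ge0$ for which there is a chain $j\prec j_1\prec\dots\prec j_g$, and set $\omega_j=3^{\gen(j)}$.

Fix $i$ and $\tau\le C\eta^{1/q}t_i$. By \eqref{eq:cosh}, the points $z_j$ with $j\prec i$ and $t_j\in(\tau/2,\tau]$ are at mutual distance at least $c\tau\eta^{-1/(2q)}$. They lie in a disc of radius $4t_i$. Comparing areas, the sum of their $t_j^2$ is at most $C\eta^{1/q}t_i^2$. Summing over dyadic $\tau\ge\eta t_i$, and counting the remaining indices, we get
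$$
\sum_{j\prec i}t_j^2\le C\big(\eta^{1/q}|\log\eta|+n\eta^2\big)t_i^2=o(t_i^2).
$$
Since $h_i$ is small, $h_j\le2h_it_j^2/t_i^2$ for $j\prec i$. Hence $\sum_{j\prec i}h_j=o(h_i)$. Each $j$ with $\gen(j)=g+1$ satisfies $j\prec i$ for some $i$ with $\gen(i)=g$. So the sum of the $h_j$ over one generation is $o(1)$ times the sum over the preceding one, and
\begin{equation}\label{eq:omega}
\textstyle\sum_j\omega_j^2h_j=(1+o(1))\sum_jh_j.
\end{equation}
As $t\partial_th=(2+o(1))h$ at $P_j$, this gives $dA(Z)=(2+o(1))A$.

Next, let $t_j\le t_i$. We have
$$
d\log\e_{ij}(Z)=q\Big(\omega_i+\omega_j-2\,\frac{\omega_it_i^2+\omega_jt_j^2}{D_{ij}}\Big).
$$
If $j\not\prec i$, this is at least $\frac78q(\omega_i+\omega_j)$. If $j\prec i$, then $\omega_j\ge3\omega_i$ and it is at least
$$
q\big((1-o(1))\omega_j-\omega_i\big)\ge q\big(\tfrac12-o(1)\big)(\omega_i+\omega_j).
$$
In both cases it is at least $\frac78q\max\{2,\frac12(\omega_i+\omega_j)\}$. Thus $dB(Z)\ge\frac{21}8B$ and $dB(Z)\ge c\sum_{i\ne j}\omega_j\e_{ij}$. Also $\sum_j\omega_j\rho_j=o(A)$, by \eqref{eq:s3} and \eqref{eq:omega}. Now \eqref{eq:dF} gives
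$dF(Z)\le(2+o(1))A-(1-o(1))\,dB(Z)$, and the conclusion follows.
\end{pf}

\section{Concentration at the poles, at regular points and at infinity}\label{sec:ends}

\noindent
The next proposition is where we use that there are at least two poles.

\begin{Proposition}\label{p:ends}
Let $\eta$ be small, $n\le\eta^{-(q-1)/q}$ and $\epsilon>0$. There is $\delta_0=\delta_0(n,\eta,\epsilon)>0$ such that, at each $P\in\mathcal N_{n,\eta}$ with $\Theta\le\delta_0$, some tangent vector $X$ satisfies
\begin{equation}\label{eq:X}
dF(X)<-c\,\Theta,\qquad |dA(X)|<\epsilon,\qquad -3<d\log\chi_j(X)<-1\quad\text{for all }j.
\end{equation}
\end{Proposition}

\begin{pf}
Fix $\eta$ and $n$, and take a sequence of configurations with $\Theta\to0$. It is enough to find such vectors along a subsequence. We may assume that each $P_j$ converges to a point $\zeta_j\in\C\cup\{\infty\}$. We define a vector field $X$ on disjoint neighborhoods $\Omega_\zeta$ of the distinct limit points $\zeta$. The tangent vector will be $(X(P_1),\dots,X(P_n))$.

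Let $\mathcal S$ be the symmetric part of the covariant derivative of $X$. In the orthonormal frame parallel to the coordinate axes,
\begin{equation}\label{eq:S}
\mathcal S=\tfrac12(DX+DX^T)-t^{-1}X^t\,{\rm Id},
\end{equation}
where $DX$ is the Euclidean Jacobian and $X^t$ is the vertical component.

\medskip\noindent{\bf Concentration at a pole or at a regular point.}
For $\zeta\in\C$ let $X=-(x-\zeta)$. This is a Killing field, and
$$
Xh=-2t^2\sum_\ell m_\ell\frac{(x-a_\ell)\cdot(\zeta-a_\ell)}{|x-a_\ell|^4}.
$$
A pole at $\zeta$ contributes nothing. Every other pole contributes at most $-m_\ell t^2|\zeta-a_\ell|^{-2}$ near $\zeta$, and there is at least one such pole. So on a small Euclidean half-ball $\Omega_\zeta$,
\begin{equation}\label{eq:fin}
Xh\le-c\chi,\qquad\mathcal S=0,
\end{equation}
with $c$ independent of $\zeta$.

\medskip\noindent{\bf Concentration at infinity.}
Apply the isometry $(z,t)\mapsto(\bar z,t)/(|z|^2+t^2)$, which preserves $\chi$, and call the new coordinates $x=(w,t)$. Set
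$$
M=\sum_\ell m_\ell,\qquad I=\sum_\ell m_\ell|a_\ell|^2>0,\qquad \kappa=\frac1M\sum_\ell m_\ell a_\ell^2\in\C.
$$
In these coordinates $h=t^2|x|^{-2}\Psi$, where by \eqref{eq:bary}
\begin{align*}
\Psi&=\sum_\ell\frac{m_\ell}{1-2\re(a_\ell w)+|a_\ell|^2|x|^2}\\
&=M+I(|w|^2-t^2)+2M\re(\kappa w^2)+O(|x|^3).
\end{align*}
To cancel the term containing $\kappa$ we take
$$
X=-x+X_1,\qquad X_1(w,t)=\big(\kappa w^3-3\bar\kappa\bar wt^2,\ 3t\re(\kappa w^2)\big).
$$
Here $X_1$ is the classical extension of the holomorphic field $\kappa w^3\partial_w$ by its osculating M\"obius fields. Since $x\cdot X_1=|w|^2\re(\kappa w^2)$, we find
\begin{gather*}
X\log\frac{t^2}{|x|^2}=\Big(4+\frac{2t^2}{|x|^2}\Big)\re(\kappa w^2),\\
X\Psi=-2I(|w|^2-t^2)-4M\re(\kappa w^2)+O(|x|^3).
\end{gather*}
Therefore $Xh=t^2\big(-2I+O(t^2/|x|^2)+O(|x|)\big)$. On a small half-ball $\Omega_\infty$ around $x=0$ this gives
\begin{equation}\label{eq:inf}
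Xh\le-c\chi+Ch\chi.
\end{equation}
From \eqref{eq:S} we compute that on $\Omega_\infty$
\begin{equation}\label{eq:Sinf}
\mathcal S(\dot w,\dot t)=\big(-3\bar\kappa t^2\,\overline{\dot w},\,0\big).
\end{equation}
So $\mathcal S$ is trace free, $|\mathcal S|\le C\chi$, and $\mathcal S$ does not depend on $w$.

\medskip\noindent{\bf A Pohozaev identity.}
Extend $X$ to $\Hy$ by multiplying each of these fields by a smooth Euclidean cut-off function. It equals $1$ on $\Omega_\zeta$ and is supported in a slightly larger half-ball. We take these half-balls disjoint, and free of poles other than $\zeta$. Then $\mathcal S$, $Xh$ and $X\log\chi$ are bounded. Multiplying \eqref{eq:proj} by $-Xv$ and integrating by parts gives
\begin{equation}\label{eq:poho}
-\sum_j\int Y_j[\gamma_j]\,Xv=\int\Big(\tfrac12(Xh)v^2+\mathbf e(v)\,{\rm tr}\,\mathcal S-\langle\mathcal S\n v,\n v\rangle\Big).
\end{equation}

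Let us check that there is no boundary term; in this paragraph constants may depend on $P$ and $X$. Return to the original coordinates, and let $\varrho$ be the Euclidean distance to the poles. On $\R^N$, the function $u=t^{-q}v$ satisfies $|u|+\varrho^2|\Delta u|\le C(1+|x|)^{-2q}$. Euclidean interior estimates give the same bound for $\varrho|\n u|$. The Euclidean length of $X$ is at most $C\varrho$, and $|X^t|\le Ct$. Hence $|Xv|\le CU_O$. The normal component of $X$ on $\partial\ball_R(O)$ is bounded, because $X\log\chi$ is. So the boundary terms on this sphere are $O(e^{(2-2q)R})$ and tend to zero.

\medskip\noindent{\bf The left side of \eqref{eq:poho}.}
If $\zeta_j$ is finite, the $j$-th term equals $\partial_jF[X(P_j)]$ by \eqref{eq:kill}. If $\zeta_j=\infty$, write $P_j=(w_j,t_j)$ in the new coordinates. By \eqref{eq:Sinf},
$$
\xi_j=-x+X_1(w,t)-X_1(w-w_j,t)
$$
is a Killing field. It agrees with $X$ at $P_j$, and on $\ball_1(P_j)$ the hyperbolic length of $X-\xi_j$ is at most $Ct_j^2\le C\chi_j$. Since $\gamma_j=o(1)$, the left side of \eqref{eq:poho} equals $dF(X)+o(1)\Theta$.

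\medskip\noindent{\bf The right side of \eqref{eq:poho}.}
Outside $\bigcup\Omega_\zeta$ we have $U_j\le C'\chi_j^{q/2}U_O$, as one sees from the distance formula in the ball model. Here $C'$ may depend on the neighborhoods. Along the sequence this region therefore contributes $O(\Theta^q)$, which is negligible compared with $\Theta$.

The balls $\ball_1(P_j)$ are disjoint and lie in $\bigcup\Omega_\zeta$, and the integral of $\chi v^2$ over them is at least $c\Theta$. By \eqref{eq:s2} and \eqref{eq:s3}, $\int h\chi v^2=o(1)\Theta$. So \eqref{eq:fin} and \eqref{eq:inf} give
$$
\int_{\bigcup\Omega_\zeta}(Xh)v^2\le(-c+o(1))\Theta .
$$

The only remaining term is $\int_{\Omega_\infty}\langle\mathcal S\n v,\n v\rangle$. By \eqref{eq:pt} we have $|\n\phi_j|\le o(1)U_j^{1-\theta}$. Using $|\mathcal S|\le C\chi$, \eqref{eq:i2} and \eqref{eq:s3}, this term equals
$$
\sum_j\int_{\Omega_\infty}\langle\mathcal S\n U_j,\n U_j\rangle+o(1)\Theta.
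$$
For fixed $R$, the ball $\ball_R(P_j)$ is eventually disjoint from $\Omega_\infty$ or contained in it. In the second case the $j$-th integral over this ball vanishes: a quarter turn about the vertical line through $P_j$ preserves $U_j$ and changes the sign of $\mathcal S$. The rest of the $j$-th integral is at most $Ce^{-(2q-2)R}\chi_j$ by \eqref{eq:i2}, and $R$ is arbitrary.

Altogether $\limsup dF(X)/\Theta\le-c+o(1)$ along the sequence, with $c$ independent of $n$, $\eta$ and the limit points. For small $\eta$ this is the first inequality in \eqref{eq:X}. The other two hold because $Xh(P_j)\to0$ and $X\log\chi(P_j)\to-2$.
\end{pf}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

\noindent
The group $\Gamma$ may be trivial. For a large integer $r$ put
$$
\nu=2^r,\qquad n=|\Gamma|\,\nu,\qquad\eta=n^{-q/(q-1)}.
$$
Let $\mathcal M$ be the set of unordered configurations in $\mathcal N_{n,\eta}$ that consist of $\nu$ free orbits of $\Gamma$. It is a manifold of dimension $3\nu$. It is closed among the unordered configurations in $\mathcal N_{n,\eta}$, since points cannot collide there. By symmetry $\n F$ is tangent to $\mathcal M$. Averaging over $\Gamma$, we may also take the vectors of Propositions \ref{p:scale} and \ref{p:ends} tangent to $\mathcal M$. We now construct two submanifolds of $\mathcal M$ that meet exactly once.

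Let $\Sigma=\C\setminus\{a_1,\dots,a_k\}$ and $V(z)=\sum_\ell m_\ell|z-a_\ell|^{-2}$. Fix a small closed disc $D\subset\Sigma\setminus\{0\}$, with center $z_0$ and radius $2R_0$, whose images under $\Gamma$ are disjoint. Fix a smooth $\Gamma$-invariant Morse function $f:\Sigma\to\R$ such that
\begin{itemize}
\item[-] $f=\log|z-a_\ell|$ near $a_\ell$, $f=\log|z|$ near infinity, and $f=\re z$ on $D$;
\item[-] critical points in different $\Gamma$-orbits have different critical values.
\end{itemize}
To obtain it, put $f=|z|^2$ near $0$ if $0$ is not a pole, and choose a generic extension on the quotient by $\Gamma$. The function $f$ is proper.

Let $\mathcal P\subset\mathcal M$ be the set of configurations such that, for some $\tau>0$,
$$
f(z_1)=\dots=f(z_n),\qquad t_j=\tau\,V(z_j)^{-1/2}\quad\text{for all }j.
$$
The $\nu$ orbits of the points $z_j$ are distinct, so at most one of them is critical for $f$. Hence the $\nu-1$ equations on the values of $f$ are independent, and $\mathcal P$ is a submanifold of dimension $\nu+2$.

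\begin{Lemma}\label{l:up}
There is $C_0$, independent of $r$, such that $F\le c_+:=C_0n^{-N/(N-4)}$ on $\mathcal P$. Moreover $c_+=o(\eta)$.
\end{Lemma}

\begin{pf}
Use the metric $V|dz|^2$ on $\Sigma$, for which $\log V$ is Lipschitz. Every level set of $f$ is a union of boundedly many arcs of bounded length. Indeed, near the ends it consists of circles of bounded length, and on the remaining compact part we can use finitely many charts in which $f$ is linear or quadratic. So a level set can be covered by at most $n/2$ arcs of length at most $C/n$.

At least $n/2$ pairs $z_i,z_j$ therefore lie on a common arc. For such a pair $\cosh d(P_i,P_j)\le C+C(n\tau)^{-2}$. The left side is large by \eqref{eq:cosh}, so $\e_{ij}\ge c(n\tau)^{2q}$. As $h_j\le\tau^2$, \eqref{eq:F} gives
$$
F\le2A-\tfrac12B\le Cn\tau^2-cn(n\tau)^{2q}\le C_0n^{-\frac{q+1}{q-1}}.
$$
Finally $\frac{q+1}{q-1}=\frac N{N-4}>\frac q{q-1}$.
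\end{pf}

Define families $\mathcal T_i$ of subsets of $\C$ with $2^i$ elements by $\mathcal T_0=\{\{0\}\}$ and
$$
\mathcal T_{i+1}=\big\{(\tfrac14T+e^{\sqrt{-1}\vartheta})\cup(\tfrac14T'-e^{\sqrt{-1}\vartheta}):\ T,T'\in\mathcal T_i,\ \vartheta\in\R\big\}.
$$
Each of these sets has barycenter $0$ and lies in the disc of radius $\frac43$. It determines its two halves, which have diameter at most $\frac23$ and are at distance at least $\frac43$. By induction $\mathcal T_r$ is a compact submanifold, of dimension $\nu-1$, of the space of unordered configurations in $\C$.

For small $\tau_0>0$, let $\mathcal W$ consist of the unions of the $\Gamma$-orbits of the points
$$
(z_0+R_0y_j,\ t_j),\quad j=1,\dots,\nu,\qquad\text{where }\{y_j\}\in\mathcal T_r,\quad t_j>0,\quad\sum_{j=1}^\nu t_j^2=\tau_0^2 .
$$
On this set $A$ and $\Theta$ are comparable with $\tau_0^2$, while $B\le C(n)\tau_0^{2q}$. We fix $\tau_0$, depending on $n$, so small that $A<\eta$ and $B<A/2$ on $\mathcal W$. Then $\mathcal W$ is a properly embedded submanifold of $\mathcal M$ of dimension $2\nu-2$. By \eqref{eq:F} we can choose $c_->0$ and $0<\delta\le\delta_0(n,\eta,3^{-n}\eta)$ so that $\mathcal W$ is disjoint from
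$$
E=\{F\le c_-\}\cup\{A\ge\eta\}\cup\{\Theta\le\delta\}\subset\mathcal M.
$$

\begin{Lemma}\label{l:link}
The submanifolds $\mathcal P$ and $\mathcal W$ meet at exactly one point, and transversally. The set $\mathcal P\setminus E$ is relatively compact in $\mathcal P$.
\end{Lemma}

\begin{pf}
At a common point all the $y_j$ have the same real part. Comparing the barycenters of the two halves gives $\cos\vartheta=0$. By induction this determines a unique element of $\mathcal T_r$, and the condition $\sum t_j^2=\tau_0^2$ then determines $\tau$. For a common tangent vector all the numbers $\re\dot y_j$ are equal. The same comparison gives $\dot\vartheta\sin\vartheta=0$, so $\dot\vartheta=0$. By induction $\dot y_j=0$ for all $j$, and then $\dot\tau=0$. The dimensions add up to $3\nu$, so the intersection is transversal.

On $\mathcal P\setminus E$ some $\chi_j$ is at least $\delta/n$, so this $P_j$ stays in a compact subset of $\Hy$. As $h_j$ is small, $z_j$ stays in a compact subset of $\Sigma$. This bounds $\tau$, $1/\tau$ and the common value of $f$. Since $f$ is proper, all the $z_i$ stay in a compact subset of $\Sigma$. Finally $F>0$ implies $B\le2A$, so that $A+B\le3\eta$.
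\end{pf}

\begin{Proposition}\label{p:ps}
Let $K=\{P\in\mathcal M:\ c_-\le F\le c_+,\ A\le\eta,\ \Theta\ge\delta\}$. Then $\inf_K|\n F|=0$.
\end{Proposition}

\begin{pf}
Suppose that the infimum is positive. We construct near $K$ a smooth vector field $\mathcal V$ on $\mathcal M$ such that, for some positive constants $c',C'$ which may depend on all the choices made,
\begin{gather*}
dF(\mathcal V)<-c',\qquad |d\log\chi_j(\mathcal V)|<C'\qquad\text{on }K,\\
dA(\mathcal V)>0\ \text{ on }K\cap\{A=\eta\},\qquad d\Theta(\mathcal V)<0\ \text{ on }K\cap\{\Theta=\delta\}.
\end{gather*}
These conditions are open and convex. By a partition of unity it is enough to satisfy them at each point.

Away from the two faces take $-\n F$. If $A=\eta$, then $B=(1+o(1))\eta$, by \eqref{eq:F} and $c_+=o(\eta)$. So the vector $Z$ of Proposition \ref{p:scale} satisfies $dF(Z)\le-\eta/5$ and $dA(Z)>\eta$. We take $Z$ where only $A=\eta$ holds, and the vector $X$ of Proposition \ref{p:ends} where only $\Theta=\delta$ holds. Where both hold we take $Z+3^nX$. This works because $|d\log\chi_j(Z)|\le2\cdot3^{n-1}$ and $|dA(X)|<3^{-n}\eta$.

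On $K$ we have $A+B\le3\eta$. With the bound on $d\log\chi_j(\mathcal V)$, this shows that a trajectory cannot leave all compact subsets of $\mathcal M$ in finite time while it stays in $K$. Since $F$ decreases at a definite rate, every trajectory starting in $K$ reaches $E$. It then enters the interior of $E$, so the arrival time is continuous. We obtain a deformation of $\{F\le c_+\}$ into $E$ that fixes the points of $E$.

By Lemmas \ref{l:up} and \ref{l:link}, this gives a compactly supported homotopy from the inclusion of $\mathcal P$ to a map with values in $E$. The final map misses $\mathcal W$. But the intersection number modulo $2$ with the properly embedded submanifold $\mathcal W$ is invariant under such homotopies, and it equals $1$ for the inclusion. This is a contradiction.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
Fix a large $r$ and take a sequence in $K$ along which $\n F\to0$. By Proposition \ref{p:exp}, $\gamma_j\to0$ for all $j$. By Proposition \ref{p:scale}, $\limsup(B-\frac9{10}A)\le0$. Hence $\limsup A\le20c_+$, by \eqref{eq:F}.

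After passing to a subsequence and relabeling, $P_1,\dots,P_{n_r}$ converge in $\Hy$ and the other points leave every compact set. Since $\Theta\ge\delta$, we have $1\le n_r\le n$. Let $P^*\in\mathcal N_{n_r,\eta}$ be the limit configuration. It is $\Gamma$-invariant, and $A(P^*)\le20c_+$.

For $j>n_r$ the functions $U_j$ and $v_j$ tend to zero locally uniformly. For $j\le n_r$, by \eqref{eq:pt} and \eqref{eq:sys}, we may assume that $v_j$ and $g_j$ converge locally uniformly. By dominated convergence the limits solve \eqref{eq:sys} at $P^*$, with all $\gamma_j=0$. By uniqueness they form the solution given by Proposition \ref{p:red}. So $P^*$ is a critical point of $F$, and the corresponding function $v$ is a nonzero $\Gamma$-invariant solution of $(L+h)v=v_+^p$ in $H^1(\Hy)$. By section \ref{sec:hyp} it gives a solution $u_r$ of \eqref{eq:main} with the stated symmetries.

At $P^*$, Proposition \ref{p:scale} gives $B\le\frac9{10}A$. Therefore
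$$
0<\tfrac1{20}A(P^*)\le F(P^*)\le2A(P^*)\le40c_+ ,
$$
and \eqref{eq:levels} follows because $n_r\le n$. Moreover
$$
\|v-W\|_{H^1}^2\le n\sum_j\|\phi_j\|_{H^1}^2=o(n\eta)\to0\qquad\text{as }r\to\infty.
$$

It remains to show that $n_r\to\infty$. Otherwise $n_r$ equals a fixed integer $\bar n$ for infinitely many $r$. Fix a small $\bar\eta$ with $\bar n\le\bar\eta^{-(q-1)/q}$. For large such $r$ the configurations $P^*$ are critical points of $F$ in $\mathcal N_{\bar n,\bar\eta}$, and $\Theta(P^*)\le CA(P^*)\to0$. This contradicts Proposition \ref{p:ends}. Hence $n_r\to\infty$, so $\mathcal E(u_r)\to\infty$ and infinitely many of the $u_r$ are distinct.
\end{pfn}

\end{document}
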